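# No Regret from Taylor's Formula: A Correction and an Elementary Proof for Exponential Learning in MIMO–OFDM Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we revisit the main theorem of Mertikopoulos and Belmega, which bounds the regret of augmented exponential learning (AXL) in MIMO–OFDM cognitive radio systems. That theorem is false as stated: for every learning rate, AXL incurs linear regret in a system with two subcarriers and two antennas. Changing one symbol in the algorithm repairs it. When the covariance scores are weighted by the total power instead of the subcarrier's current power, we prove the claimed bound under the original hypotheses, with the same constant and a better dependence on the dimension. The proof applies the scalar Taylor formula to pairs of eigenvalues and sums a telescoping series. It needs no continuous-time dynamics, convex duality, strong convexity of the entropy or Golden–Thompson inequality. The same argument gives a weaker guarantee for the unmodified algorithm.

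## I. Introduction

An unlicensed user of a multi-antenna, multi-carrier network must decide how to divide its power among subcarriers and how to shape its signal on each of them. Since licensed users enter and leave without notice, both decisions must be learned from past observations. A natural goal is to have *no regret*, that is, to do asymptotically as well as every fixed transmit profile.

To that end, Mertikopoulos and Belmega [1] proposed *augmented exponential learning* (AXL), which combines exponential weights for the powers with matrix exponential weights for the covariances. Their main result [1, Theorem 1] asserts an explicit $O(T^{-1/2})$ bound on the average regret after $T$ slots. The argument computes the convex conjugates of two entropies, treats a continuous-time process, and returns to discrete time through a comparison lemma and the strong convexity of the von Neumann entropy. This method is developed in [2] and applied to power control in [3].

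Shorter, discrete-time analyses are known for a single matrix learner, but they also rest on a substantial matrix estimate. This is the strong convexity just mentioned [4], the Golden–Thompson inequality [5], [6], or a bound on the Hessian of a spectral function [7]. Recent treatments continue to use the first two [8], [9].

Our aim is a proof that needs none of these estimates. The statement must first be corrected, because **Theorem 1 of [1] does not hold for the algorithm printed there**. We know of no earlier report of this. We give a counterexample, replace one factor $p_k$ by $P$ in the algorithm, and prove the entire claimed bound for the corrected policy.

The ingredients have clear precedents. Summing a scalar inequality over two eigenbases is the device behind the generalized Klein inequality [10, Proposition 3]. Mackey et al. used it to avoid Golden–Thompson in matrix concentration, and our Lemma 1 is a one-sided variant of their mean value trace inequality [11, Lemma 3.4]. Handling a decreasing learning rate by monotonicity of the potential is standard for scalar weights; see e.g. [12]. Finally, our splitting of the regret is that of counterfactual regret minimization [13], in the convex hull form of Farina, Kroer and Sandholm [14]. Our contribution is the counterexample, the repair and the resulting short proof, which assumes none of the results just cited.

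### Paper Outline and Summary of Results

Section II recalls the model. Section III states one regret estimate that serves both components of the problem (Proposition 1). Section IV gives the corrected theorem (Theorem 1), the counterexample (Theorem 2) and a guarantee for the original algorithm (Proposition 2). Proofs are in the appendices, of which A and B contain the whole proof of Theorem 1.

## II. System Model

### A. The Network Model

A user has total power $P>0$ and $K$ subcarriers, with $m_k$ spatial dimensions available on subcarrier $k$. As in [1, Theorem 1], the power cap of each subcarrier is at least $P$, so these caps play no role. Let $\mathcal D_m$ be the set of positive semidefinite $m\times m$ complex matrices with unit trace. The set $\mathcal X$ of transmit profiles consists of the matrices

$$
\mathbf P=\operatorname{diag}(p_1\mathbf Q_1,\dots,p_K\mathbf Q_K),\qquad p_k=Pq_k,\qquad \mathbf Q_k\in\mathcal D_{m_k},
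$$

where $\mathbf q=(q_1,\dots,q_K)$ is a probability vector. The rate in slot $t=1,2,\dots$ is

$$
\Phi(\mathbf P;t)=\sum_k\log\det\big[\mathbf I+p_k\mathbf H_k(t)\mathbf Q_k\mathbf H_k^\dagger(t)\big].
$$

The effective channel matrices $\mathbf H_k(t)$ are bounded and otherwise arbitrary. In particular, they may depend on the user's choices.

Let $\mathbf P(t)$ be the profile used in slot $t$. The gradient of the rate with respect to its $k$-th block is

$$
\mathbf M_k(t)=\mathbf H_k^\dagger(t)\big[\mathbf I+p_k(t)\mathbf H_k(t)\mathbf Q_k(t)\mathbf H_k^\dagger(t)\big]^{-1}\mathbf H_k(t)\succeq0 .
$$

We write $\|\cdot\|$ for the spectral norm and let $M$ be a constant with $\|\mathbf M_k(t)\|\le M$ for all $k$ and $t$.

### B. Online Optimization and Regret Minimization

Fix a benchmark $\mathbf P_0\in\mathcal X$ with components $p_{0k}=Pq_{0k}$ and $\mathbf Q_{0k}$. The regret against it is

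$$
\operatorname{Reg}_T(\mathbf P_0)=\sum_{t=1}^T\big[\Phi(\mathbf P_0;t)-\Phi(\mathbf P(t);t)\big].
$$

A policy has *no regret* if $\limsup_T T^{-1}\operatorname{Reg}_T(\mathbf P_0)\le0$ for every benchmark and every bounded channel sequence. Since $\log\det$ is concave, each term satisfies

$$
\Phi(\mathbf P_0;t)-\Phi(\mathbf P(t);t)\le\sum_k\operatorname{tr}\big[\mathbf M_k(t)\big(p_{0k}\mathbf Q_{0k}-p_k(t)\mathbf Q_k(t)\big)\big].\tag{1}
$$

## III. Power Allocation and Signal Covariance Optimization

A probability vector can be viewed as a diagonal element of $\mathcal D_K$. Both of the user's decisions can therefore be described by the map

$$
G(\mathbf Y)=e^{\mathbf Y}/\operatorname{tr}e^{\mathbf Y}
$$

on Hermitian matrices, and one estimate covers both.

**Proposition 1.** *Let $\mathbf V_1,\mathbf V_2,\dots$ be positive semidefinite $m\times m$ matrices, and let $\gamma_1\ge\gamma_2\ge\dots>0$. Put $\mathbf S_0=0$, $\mathbf S_t=\mathbf S_{t-1}+\mathbf V_t$ and $\mathbf X_t=G(\gamma_t\mathbf S_{t-1})$. Then, for all $\mathbf X\in\mathcal D_m$ and $T\ge1$,*

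$$
\sum_{t=1}^T\operatorname{tr}\big[\mathbf V_t(\mathbf X-\mathbf X_t)\big]\le\frac{\log m}{\gamma_T}+\sum_{t=1}^T\gamma_t\|\mathbf V_t\|^2 .\tag{2}
$$

*Proof:* See Appendix A. ∎

*Remark.* Bounds of this form are well known [2], [4]; the point here is the proof. No smallness condition is imposed on $\gamma_t\|\mathbf V_t\|$, so every learning rate is covered.

## IV. Learning in the Full MIMO–OFDM Problem

### A. Augmented Exponential Learning and Its Correction

Fix $\eta>0$, set $\gamma_t=\eta t^{-1/2}$, and start from the scores $y_k(0)=0$ and $\mathbf Y_k(0)=0$. In slot $t$, the user transmits with

$$
q_k(t)=\frac{e^{\gamma_ty_k(t-1)}}{\sum_\ell e^{\gamma_ty_\ell(t-1)}},\qquad p_k(t)=Pq_k(t),\qquad \mathbf Q_k(t)=G\big(\gamma_t\mathbf Y_k(t-1)\big).
$$

The power scores are then updated by

$$
y_k(t)=y_k(t-1)+v_k(t),\qquad v_k(t)=P\operatorname{tr}[\mathbf M_k(t)\mathbf Q_k(t)]\in[0,PM].
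$$

For the covariance scores, we distinguish two rules:

$$
\mathbf Y_k(t)=\mathbf Y_k(t-1)+p_k(t)\,\mathbf M_k(t),\tag{AXL}
$$

$$
\mathbf Y_k(t)=\mathbf Y_k(t-1)+P\,\mathbf M_k(t).\tag{AXL′}
$$

The first gives Algorithm 1 of [1], for which [1, Theorem 1] asserts that

$$
\frac1T\operatorname{Reg}_T(\mathbf P_0)\le\frac R{\sqrt T},\qquad R=\frac{\log K+\sum_k\log m_k}{\eta}+4P^2M^2\eta .\tag{3}
$$

The second is our correction. It uses the same measurements and the same amount of computation.

**Theorem 1.** *For every $\eta>0$, $T\ge1$ and $\mathbf P_0\in\mathcal X$, and for every channel sequence as in Section II, the policy (AXL′) satisfies*

$$
\frac1T\operatorname{Reg}_T(\mathbf P_0)\le\frac1{\sqrt T}\left(\frac{\log K+\max_k\log m_k}{\eta}+4P^2M^2\eta\right).\tag{4}
$$

*In particular, it satisfies (3) and has no regret.*

*Proof:* See Appendix B. ∎

*Remark 1.* The sum over subcarriers in (3) has become a maximum. For the values $K=256$ and $m_k=3$ simulated in [1], the coefficient of $1/\eta$ falls from about $287$ to about $6.6$.

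*Remark 2.* The component policies of [1, Section III] use the shifted schedule $\gamma_{t+1}=\eta t^{-1/2}$, where one may take $\gamma_1=\eta$. All results of this section hold for that schedule too. Their proofs use only that $\gamma_t$ is nonincreasing, that $\eta t^{-1/2}\le\gamma_t\le\eta$, and that $\sum_{t\le T}\gamma_t\le2\eta\sqrt T$.

### B. Learning with the Original Update

Under (AXL), a subcarrier with little power barely updates its covariance. It can then keep looking unattractive and receive still less power. A similar starvation effect is known when bandit algorithms are combined [15]. Here it can last forever.

**Theorem 2.** *Let $K=m_1=m_2=2$ and $P=M=1$. For every $\eta>0$, there are a deterministic channel sequence, which changes only once, and a profile $\mathbf P_0\in\mathcal X$ such that (AXL) satisfies*

$$
\lim_{T\to\infty}\frac1T\operatorname{Reg}_T(\mathbf P_0)=\log\frac{256}{243}>0 .
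$$

*Proof:* See Appendix C. ∎

*Remark 1.* The gap in [1] lies in its Appendix D, which repeats the component arguments in the variables $(\mathbf q,\mathbf Q)$. Their last step bounds the rate by its tangent plane. The rate is concave in $\mathbf q$ and in $\mathbf Q$ separately, but not jointly: for instance, $\log(1+px)$ is strictly convex along $p=x$ near $0$. Compared with (1), the linearization in $(\mathbf q,\mathbf Q)$ omits the term

$$
\sum_k\big(p_{0k}-p_k(t)\big)\operatorname{tr}\big[\mathbf M_k(t)\big(\mathbf Q_{0k}-\mathbf Q_k(t)\big)\big].
$$

*Remark 2.* The example also contradicts the result on noisy measurements [1, Theorem 2], whose hypotheses allow the noise to be zero.

For the original algorithm, the constant $R$ does control the gain from changing only the powers plus the gain from changing only the covariances. Write $\Phi(\mathbf q,\mathbf Q;t)$ for the rate in these variables.

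**Proposition 2.** *Under (AXL), for every benchmark and every $T\ge1$,*

$$
\sum_{t=1}^T\big[\Phi(\mathbf q_0,\mathbf Q(t);t)-\Phi(\mathbf P(t);t)\big]+\sum_{t=1}^T\big[\Phi(\mathbf q(t),\mathbf Q_0;t)-\Phi(\mathbf P(t);t)\big]\le R\sqrt T.\tag{5}
$$

*In particular, (3) holds for (AXL) if $K=1$ or if every $m_k=1$.*

*Proof:* See Appendix D. ∎

## V. Conclusions

The guarantee announced in [1] fails for the original algorithm, and it holds in a stronger form once each subcarrier's covariance score is no longer scaled by its current power. In the proof, noncommutativity is handled by one scalar inequality summed over two eigenbases. We have not treated the extensions in [1] to power caps below $P$ or to noisy measurements.

## Appendix: Technical Proofs

Besides (1), we use only Taylor's formula, the power mean inequality, the spectral theorem and the min–max formula for eigenvalues.

### A. The Basic Regret Estimate

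**Lemma 1.** *Let $\mathbf A,\mathbf B$ be Hermitian with $\operatorname{tr}e^{\mathbf A}=\operatorname{tr}e^{\mathbf B}=1$, and let $\mathbf D=\mathbf B-\mathbf A$. Then $-\operatorname{tr}[\mathbf De^{\mathbf A}]\le\|\mathbf D\|^2$.*

*Proof:* Take orthonormal eigenbases with $\mathbf A\mathbf u_i=a_i\mathbf u_i$ and $\mathbf B\mathbf w_j=b_j\mathbf w_j$. Taylor's formula gives

$$
e^{b_j}-e^{a_i}-(b_j-a_i)e^{a_i}\le\tfrac12(b_j-a_i)^2\big(e^{a_i}+e^{b_j}\big).
$$

Multiply by $|\mathbf u_i^\dagger\mathbf w_j|^2$ and sum over $i,j$. Since $\sum_{i,j}f(a_i)g(b_j)|\mathbf u_i^\dagger\mathbf w_j|^2=\operatorname{tr}[f(\mathbf A)g(\mathbf B)]$ for any $f,g$, the left side becomes $1-1-\operatorname{tr}[\mathbf De^{\mathbf A}]$. Since $(b_j-a_i)\mathbf u_i^\dagger\mathbf w_j=\mathbf u_i^\dagger\mathbf D\mathbf w_j$, the right side becomes

$$
\tfrac12\sum_ie^{a_i}\|\mathbf D\mathbf u_i\|^2+\tfrac12\sum_je^{b_j}\|\mathbf D\mathbf w_j\|^2\le\|\mathbf D\|^2 .\qquad\blacksquare
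$$

*Proof of Proposition 1:* Define

$$
F_\gamma(\mathbf S)=\frac1\gamma\log\Big(\frac1m\operatorname{tr}e^{\gamma\mathbf S}\Big),\qquad \delta_t=F_{\gamma_t}(\mathbf S_t)-F_{\gamma_t}(\mathbf S_{t-1}).
$$

By the min–max formula, adding $\mathbf V_t$ raises each ordered eigenvalue by an amount in $[0,\|\mathbf V_t\|]$. Hence $0\le\delta_t\le\|\mathbf V_t\|$, and so $\|\mathbf V_t-\delta_t\mathbf I\|\le\|\mathbf V_t\|$.

Apply Lemma 1 to $\mathbf A=\log G(\gamma_t\mathbf S_{t-1})$ and $\mathbf B=\log G(\gamma_t\mathbf S_t)$. Here $e^{\mathbf A}=\mathbf X_t$ and $\mathbf D=\gamma_t(\mathbf V_t-\delta_t\mathbf I)$, so division by $\gamma_t$ gives

$$
\delta_t\le\operatorname{tr}[\mathbf V_t\mathbf X_t]+\gamma_t\|\mathbf V_t\|^2 .\tag{6}
$$

Next, $e^{F_\gamma(\mathbf S)}$ is the power mean of order $\gamma$ of the eigenvalues of $e^{\mathbf S}$, so it is nondecreasing in $\gamma$. Thus $\delta_t\ge F_{\gamma_t}(\mathbf S_t)-F_{\gamma_{t-1}}(\mathbf S_{t-1})$ for $t\ge2$, while $\delta_1=F_{\gamma_1}(\mathbf S_1)$. Telescoping,

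$$
\sum_{t=1}^T\delta_t\ge F_{\gamma_T}(\mathbf S_T)\ge\lambda_{\max}(\mathbf S_T)-\frac{\log m}{\gamma_T}\ge\operatorname{tr}[\mathbf S_T\mathbf X]-\frac{\log m}{\gamma_T}.
$$

Comparing this with the sum of (6) over $t$ gives (2). ∎

### B. The Full MIMO–OFDM Problem

*Proof of Theorem 1:* Add and subtract $p_{0k}\mathbf Q_k(t)$ in (1), and sum over $t$:

$$
\operatorname{Reg}_T(\mathbf P_0)\le\sum_{t=1}^T\sum_kv_k(t)\big(q_{0k}-q_k(t)\big)+\sum_kq_{0k}\sum_{t=1}^T\operatorname{tr}\big[P\mathbf M_k(t)\big(\mathbf Q_{0k}-\mathbf Q_k(t)\big)\big].\tag{7}
$$

Since $\sum_{t\le T}\gamma_t\le2\eta\sqrt T$, Proposition 1 with $\mathbf V_t=\operatorname{diag}(v_1(t),\dots,v_K(t))$ gives

$$
\sum_{t=1}^T\sum_kv_k(t)\big(q_{0k}-q_k(t)\big)\le\sqrt T\Big(\frac{\log K}\eta+2P^2M^2\eta\Big).\tag{8}
$$

Under (AXL′), it also applies to each subcarrier with $\mathbf V_t=P\mathbf M_k(t)$, and gives

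$$
\sum_{t=1}^T\operatorname{tr}\big[P\mathbf M_k(t)\big(\mathbf Q_{0k}-\mathbf Q_k(t)\big)\big]\le\sqrt T\Big(\frac{\log m_k}\eta+2P^2M^2\eta\Big).\tag{9}
$$

Insert (8) and (9) into (7). The weights $q_{0k}$ are nonnegative and sum to $1$, so (4) follows. ∎

### C. Linear Regret under the Original Update

*Proof of Theorem 2:* The numbers $\varepsilon_s=\exp\big(-\eta(s-1)/(15\sqrt s)\big)$ are summable. Choose $N$ with $\eta\sum_{s>N}\varepsilon_s\le\log(3/2)$, and block the second subcarrier for the first $N$ slots:

$$
\mathbf H_1(t)=\mathbf I,\qquad \mathbf H_2(t)=\begin{cases}0,&t\le N,\\ \operatorname{diag}(1,0),&t>N.\end{cases}
$$

All gradients have norm at most $1$.

On the first subcarrier, $\mathbf Y_1(t)$ remains a multiple of $\mathbf I$ by induction. Hence $\mathbf Q_1(t)=\mathbf I/2$ and

$$
v_1(t)=\frac1{1+p_1(t)/2}\ge\frac23 .
$$

On the second, $\mathbf M_2(t)=\operatorname{diag}(\mu_t,0)$ with $0\le\mu_t\le1$, and $\mu_t=0$ for $t\le N$. Hence $\mathbf Q_2(t)=\operatorname{diag}(x_t,1-x_t)$ and $v_2(t)=\mu_tx_t\le x_t$, where (AXL) gives

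$$
\log\frac{x_t}{1-x_t}=\gamma_t\sum_{s<t}p_2(s)\mu_s\le\eta\sum_{N<s<t}p_2(s).\tag{10}
$$

We claim that $p_2(t)\le\varepsilon_t$ and $x_t\le3/5$ for all $t$. Assume this for all earlier slots, which is vacuous when $t=1$. Then $v_1(s)-v_2(s)\ge\frac23-\frac35=\frac1{15}$ for $s<t$, so

$$
p_2(t)\le e^{-\gamma_t[y_1(t-1)-y_2(t-1)]}\le\varepsilon_t .
$$

By the choice of $N$, the right side of (10) is at most $\log(3/2)$, so $x_t\le3/5$. This proves the claim.

It follows that $p_2(t)\to0$, and therefore $\Phi(\mathbf P(t);t)\to2\log(3/2)$. On the other hand, the profile $\mathbf P_0=\operatorname{diag}(\frac13,\frac13,\frac13,0)$ has rate $3\log(4/3)$ in every slot $t>N$. The average regret thus tends to

$$
3\log\frac43-2\log\frac32=\log\frac{256}{243}.\qquad\blacksquare
$$

### D. Separate Deviations under the Original Update

*Proof of Proposition 2:* Apply (1) in slot $t$ to the profile with components $(\mathbf q_0,\mathbf Q(t))$. This bounds the first sum in (5) by the left side of (8), and (8) holds whichever covariance rule is used.

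Next apply (1) to the profile with components $(\mathbf q(t),\mathbf Q_0)$, and use Proposition 1 on each subcarrier with $\mathbf V_t=p_k(t)\mathbf M_k(t)$. The second sum in (5) is then at most

$$
\sum_k\sum_{t=1}^T\operatorname{tr}\big[p_k(t)\mathbf M_k(t)\big(\mathbf Q_{0k}-\mathbf Q_k(t)\big)\big]\le\frac{\sum_k\log m_k}{\gamma_T}+M^2\sum_{t=1}^T\gamma_t\sum_kp_k(t)^2 .
$$

Since $\sum_kp_k(t)^2\le P^2$, the last term is at most $2P^2M^2\eta\sqrt T$. Adding the two estimates proves (5). If $K=1$ or every $m_k=1$, one sum in (5) vanishes and the other equals $\operatorname{Reg}_T(\mathbf P_0)$. ∎
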